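\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsopn,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\z}{\mathfrak{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title[A short proof of Nikonorov's theorem]
{A short proof of Nikonorov's theorem \\ on negative eigenvalues of the Ricci operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Yu.G.~Nikonorov's classification of the solvable metric Lie algebras
whose Ricci operator has at most one negative eigenvalue.
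The proof consists of completing a square in the standard formula for the Ricci curvature and taking two traces,
one over the derived algebra and one over its center.

\vspace{2mm} \noindent Key words and phrases: solvable Lie algebras, left-invariant metrics,
Ricci operator, signature of the Ricci curvature.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

The Ricci curvature of a left-invariant metric on a Lie group is determined by the corresponding
{\it metric Lie algebra}, that is, by the Lie algebra together with an inner product.
Nevertheless, it is usually hard to decide which signatures it can have.
The answer was found by J.~Milnor \cite{Mi} in dimension $3$,
by A.G.~Kremlyov and Yu.G.~Nikonorov \cite{KrNk} in dimension $4$,
by I.~Dotti-Miatello \cite{DM} for unimodular two-step solvable groups,
and by R.M.~Arroyo and R.A.~Lafuente \cite{ArLaf} for nilpotent groups.

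A non-flat left-invariant metric on a solvable group has negative scalar curvature \cite{Jensen,Mi},
so its Ricci operator has a negative eigenvalue.
Yu.G.~Nikonorov determined exactly {\it when there is a second one}
(eigenvalues are counted with multiplicities).
Our aim is to give a short proof of his result, which reads as follows.

\begin{theorem}[\cite{Nik}]\label{main}
For a solvable metric Lie algebra $(\s,Q)$, put $\n=[\s,\s]$, $\ag=\n^{\perp}$, and
$$
\bg=\{U\in\ag \,|\, \ad(U)|_{\n} \mbox{ is skew-symmetric}\}.
$$
Then exactly one of the following three cases occurs.
\begin{enumerate}
\item Both $\n$ and $\ag$ are commutative subalgebras, and $\bg=\ag$. Here the Ricci operator vanishes.
\item Both $\n$ and $\ag$ are commutative subalgebras, all the operators $\ad(U)|_{\n}$, $U\in\ag$,
are trace-free and normal, and $\dim\ag-\dim\bg=1$.
Here one eigenvalue of the Ricci operator is negative and the remaining ones are zero.
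\item At least two eigenvalues of the Ricci operator are negative.
\end{enumerate}
\end{theorem}

In particular, the case (3) occurs whenever the Ricci operator has a positive eigenvalue
or $\ag$ is not a commutative subalgebra. The next consequence does not involve the choice of $Q$.

\begin{cor}[\cite{Nik,NikCheb}]\label{cons}
If a solvable Lie algebra $\s$ is non-unimodular, or is nilpotent and non-commutative,
then every inner product on $\s$ has at least two negative Ricci eigenvalues.
\end{cor}

The non-unimodular part was conjectured by Kremlyov and Nikonorov (see \cite{KrNk}).
Before \cite{Nik}, it had been verified in several cases, including dimensions at most $6$ \cite{Cheb}
and completely solvable algebras \cite{NikCheb}.
The nilpotent part is due to Nikonorov and M.S.~Chebarykov \cite{NikCheb}, and it was reproved in \cite{DBW}.

The only proof of the whole of Theorem \ref{main} that we know is the original one.
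It estimates the trace of a Schur complement of the Ricci matrix by means of the orthogonal projection onto
inner derivations. The equality case is then excluded with the help of the lower central series and
a separate inequality for the Ricci operator of a nilpotent algebra.
Finally, the case $\bg=\ag$ is reduced to the nilpotent one, which has to be settled first.

We avoid these steps by the following observation.
If $\ag$ is commutative, then the Ricci form equals a quadratic form $T$ on $\n$ minus a sum of squares,
and {\it a single negative value of $T$ produces two negative Ricci eigenvalues} (Claim \ref{cl1}).
Once $T\geq0$, the trace over $\n$ shows that $\s$ is unimodular, and the trace over the center of $\n$
shows that $\n$ is commutative.

Several ingredients are not new. The reduction to $\dim\ag-\dim\bg\leq1$, which rests on an observation
of Milnor \cite{Mi}, is taken from \cite{Nik}. So is the idea of using the trace over $\n$ and comparing the
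brackets of one basis vector with all brackets. Proposition \ref{split} is a rearrangement of the block formula
for the Ricci operator used there. Taking the trace of the Ricci form over a commutative ideal is a known device in the study
of negative Ricci curvature, see \cite{DM}, the proof of Theorem~2(1) in \cite{NN}, and Lemma~2.3 in \cite{Li}.
None of these results is assumed below. Apart from textbook algebra, we quote only
the standard formula (\ref{ricci}) for the Ricci curvature.

\medskip

Section 1 fixes the notation, and in Section 2 we complete the square in the Ricci form.
Section 3 contains the main argument, for commutative $\ag$.
Theorem \ref{main} and Corollary \ref{cons} are deduced in Section 4.

\section{Notations and auxiliary results}

For an operator $C$ on a Euclidean space, $C'$ is its adjoint, $C^s=\frac12(C+C')$, and $\|C\|^2=\trace(CC')$.
Thus
\begin{equation}\label{sym}
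\|C^s\|^2=\tfrac12\|C\|^2+\tfrac12\trace(C^2).
\end{equation}
The operator $C$ is {\it normal} if $[C,C']=0$.
The number of negative eigenvalues of a symmetric operator is the largest dimension of a subspace
on which its quadratic form is negative definite.

We keep the notation of Theorem \ref{main} and write $|Y|^2=Q(Y,Y)$.
Let $e_1,\dots,e_l$ and $f_1,\dots,f_m$ be orthonormal bases of $\n$ and $\ag$. Put
$$
A_Y=\ad(Y)|_{\n}\quad (Y\in\s),\qquad A_j=A_{f_j},\qquad N=\frac14\sum_{i,k}\bigl|[e_i,e_k]\bigr|^2.
$$
The number $N$ is the same for all orthonormal bases of $\n$.
Since $\s$ is solvable, $\n$ is nilpotent. Hence $\trace(A_X^2)=0$ for $X\in\n$, and (\ref{sym}) gives
\begin{equation}\label{nil}
\|A_X^s\|^2=\frac12\sum_k\bigl|[X,e_k]\bigr|^2,\qquad X\in\n.
\end{equation}

\begin{lem}\label{inv}
If $z_1,\dots,z_d$ is an orthonormal basis of a $C$-invariant subspace, then
$\sum_p|Cz_p|^2\leq\sum_p|C'z_p|^2$.
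\end{lem}

\begin{proof}
The left side is $\sum_{p,q}Q(Cz_p,z_q)^2=\sum_{p,q}Q(z_p,C'z_q)^2\leq\sum_q|C'z_q|^2$.
\end{proof}

\section{The Ricci operator}

Define $H\in\s$ by $Q(H,Y)=\trace\ad(Y)$. Commutators are trace-free, so $H\in\ag$.
Since every $\ad(Y)$ maps $\s$ into $\n$, we also have $\trace A_Y=Q(H,Y)$.
For any orthonormal basis $\{Y_p\}$ of $\s$, the Ricci form is given by
\begin{equation}\label{ricci}
\Ric(Y,Y)=-\|\ad(Y)^s\|^2+\frac14\sum_{p,q}Q([Y_p,Y_q],Y)^2-Q([H,Y],Y).
\end{equation}
This is Corollary 7.38 of \cite{Bes}, with the terms $-\frac12\|\ad(Y)\|^2$ and
$-\frac12\trace(\ad(Y)^2)$ combined by (\ref{sym}).

\begin{pred}\label{split}
Suppose that $[\ag,\ag]=0$. Then for all $U\in\ag$ and $X\in\n$,
\begin{equation}\label{square}
\Ric(U+X,U+X)=T(X)-\|A_U^s+A_X^s\|^2,
\end{equation}
where
\begin{equation}\label{defT}
T(X)=\frac14\sum_{i,k}Q([e_i,e_k],X)^2+\frac12\sum_j\bigl(|A_j'X|^2-|A_jX|^2\bigr)-Q(A_HX,X).
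\end{equation}
Moreover,
\begin{equation}\label{tr}
\sum_i\Ric(e_i,e_i)=-N-|H|^2.
\end{equation}
\end{pred}

\begin{proof}
Let $Y=U+X$. The operator $\ad(Y)$ acts on $\n$ as $A_U+A_X$ and sends $f_j$ to $-A_jX\in\n$. Therefore
$$
\|\ad(Y)^s\|^2=\|A_U^s+A_X^s\|^2+\frac12\sum_j|A_jX|^2.
$$
In the sum in (\ref{ricci}), the pairs $(e_i,e_k)$ give the first term of (\ref{defT}),
the pairs $(f_j,e_i)$ and $(e_i,f_j)$ give
$\frac12\sum_{i,j}Q(A_je_i,X)^2=\frac12\sum_j|A_j'X|^2$,
and the pairs from $\ag$ give zero. Finally, $Q([H,Y],Y)=Q(A_HX,X)$, because $[H,U]=0$. This proves (\ref{square}).

Since $\|A_j'\|=\|A_j\|$ and $\trace A_H=|H|^2$, we have $\sum_iT(e_i)=N-|H|^2$.
By (\ref{nil}), $\sum_i\|A_{e_i}^s\|^2=2N$. Subtracting, we obtain (\ref{tr}).
\end{proof}

\section{The case of a commutative complement}

\begin{pred}\label{core}
Suppose that $[\ag,\ag]=0$ and that the Ricci operator has at most one negative eigenvalue.
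Then $H=0$, $[\n,\n]=0$, and $T=0$.
\end{pred}

We may assume that $\n\neq0$. The proof is divided into three claims.

\begin{claim}\label{cl1}
$T(X)\geq0$ for all $X\in\n$.
\end{claim}

\begin{proof}
Suppose that $T(X)<0$. Then $A_U^s\neq0$ for some $U\in\ag$, since otherwise
only the first, non-negative, term would remain in (\ref{defT}). By (\ref{square}),
$$
\Ric(\alpha U+\beta X,\alpha U+\beta X)=\beta^2T(X)-\|\alpha A_U^s+\beta A_X^s\|^2.
$$
This is negative if $\beta\neq0$, and also if $\beta=0$ and $\alpha\neq0$.
Thus the Ricci form is negative definite on a plane, contrary to the hypothesis.
\end{proof}

\begin{claim}\label{cl2}
$H=0$, and $\Ric(X,X)\leq0$ for all $X\in\n$.
\end{claim}

\begin{proof}
Choose the orthonormal basis $\{e_i\}$ so that it diagonalizes the restriction of the Ricci form to $\n$,
and put $r_i=\Ric(e_i,e_i)$. At most one $r_i$ is negative, so we may assume that $r_2,\dots,r_l\geq0$.
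By (\ref{square}), (\ref{nil}), and Claim \ref{cl1},
$$
r_1\geq-\frac12\sum_k\bigl|[e_1,e_k]\bigr|^2\geq-N,
$$
where the last step holds because each term $|[e_1,e_k]|^2$, $k\geq2$, occurs twice in the sum defining $N$.
Now (\ref{tr}) reads
$$
(r_1+N)+r_2+\dots+r_l+|H|^2=0,
$$
and all the summands are non-negative. Hence $H=0$, $r_1=-N\leq0$, and $r_2=\dots=r_l=0$.
\end{proof}

\begin{claim}\label{cl3}
$[\n,\n]=0$ and $T=0$.
\end{claim}

\begin{proof}
Let $z_1,\dots,z_d$ be an orthonormal basis of the center $\z$ of $\n$.
Then $A_{z_p}=0$, and $\z$ is invariant under the derivations $A_j$.
Using Claim \ref{cl2}, formula (\ref{square}), and Lemma \ref{inv}, we get
$$
0\geq\sum_p\Ric(z_p,z_p)=\sum_pT(z_p)\geq\frac14\sum_{p,i,k}Q([e_i,e_k],z_p)^2.
$$
So $\z$ is orthogonal to $[\n,\n]$. If $\n$ were non-commutative, the last non-zero term of its
lower central series would lie in both of these subspaces. Therefore $[\n,\n]=0$.
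Now $T(X)=\Ric(X,X)$ on $\n$, and Claims \ref{cl1} and \ref{cl2} give $T=0$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that the algebraic conditions of (1) or (2) hold.
Then all $A_U$, $U\in\ag$, are trace-free and normal, so $H=0$ and $T=0$, and (\ref{square}) becomes
$\Ric(U+X,U+X)=-\|A_U^s\|^2$.
This form is negative semi-definite of rank $\dim\ag-\dim\bg$.
Hence the Ricci operator is as stated, and the three cases exclude one another.

Now suppose that (3) fails. For $U\in\ag$, formula (\ref{ricci}) gives $\Ric(U,U)=-\|\ad(U)^s\|^2$.
Thus the Ricci form is negative definite on any complement in $\ag$ to the subspace
$\ag_0=\{U\in\ag\,|\,\ad(U)^s=0\}$, and so $\dim\ag-\dim\ag_0\leq1$.
For $U\in\ag_0$, the skew-symmetric operator $\ad(U)$ preserves $\n$, hence also $\ag=\n^{\perp}$.
This gives $[\ag_0,\ag]\subset\ag\cap\n=0$.
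As $\ag_0$ has codimension at most one, it follows that $[\ag,\ag]=0$, and consequently $\ag_0=\bg$.

By Proposition \ref{core}, $\n$ is commutative and $H=0$, so all $A_U$ are trace-free.
If $\bg=\ag$, we are in the case (1). Otherwise, choose the basis of $\ag$ so that $f_2,\dots,f_m$ span $\bg$.
The equality $T=0$ then says that $|A_1'X|=|A_1X|$ for all $X\in\n$, that is, $A_1$ is normal.
Every $A_U$, $U\in\ag$, has the form $cA_1+K$, where $K$ is skew-symmetric and commutes with $A_1$, because $[\ag,\ag]=0$.
Taking adjoints, we see that $K$ commutes with $A_1'$ as well. Hence $A_U$ is normal, and we are in the case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
In the cases (1) and (2) we have $H=0$, so $\s$ is unimodular.
If, in addition, $\s$ is nilpotent, then the operators $A_U$, $U\in\ag$, are both normal and nilpotent.
Hence they vanish, and $\s$ is commutative.
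\end{proof}

\end{document}
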